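\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Reconstruction from sparse currents in 3D]{Linearised Calder\'on problem: A sharp criterion for reconstruction from sparse currents in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garde and Hirvensalo reconstruct any $L^3$ perturbation in the linearised Calder\'on problem in a ball from the zonal current densities $Y_k^0$, $k\in\N$. We determine exactly which of these currents can be omitted: those with $k\in K$ determine every $L^1$ perturbation if and only if $\sum_{k\in K}1/k=\infty$. For instance, the prime degrees suffice. If the sum converges, a smooth perturbation is invisible even to all spherical harmonics with degrees in $K$. We also show that the criterion is false for arbitrary choices of one spherical harmonic per degree.
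\end{abstract}
\maketitle

\noindent Keywords: Calder\'on problem, linearisation, reconstruction, M\"untz condition.

\noindent 2020 Mathematics Subject Classification: 35R30, 41A30, 33C55.

\section{Introduction}

Write $B$ for the open unit ball of $\R^3$, with spherical coordinates $(r,\theta,\varphi)$. Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$, with its standard orthonormal basis $\{Y_k^m\}_{|m|\le k}$. The Neumann-to-Dirichlet map of $\nabla\cdot(\gamma\nabla u)=0$ has a Fr\'echet derivative $F$ at $\gamma\equiv1$, given by
\begin{equation}\label{eq:F}
\langle (F\eta)f,g\rangle_{L^2(\partial B)}=-\int_B\eta\,\nabla u_f\cdot\overline{\nabla u_g}\,dx .
\end{equation}
Here $u_f$ is harmonic with the mean-free Neumann trace $f$. For $f\in\mathcal H_k$ it is the polynomial $r^kf/k$. Thus for any $\eta\in L^1(B)$ and $f\in\mathcal H_k$, we may understand the measurement $(F\eta)f$ as the collection of numbers \eqref{eq:F} with $g=Y_j^m$, $j\in\N$. We ask:
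\[
\emph{Which of the measurements $(F\eta)f$ are needed to reconstruct $\eta$?}
\]

Calder\'on \cite{Cal} showed that $F$ is injective. Garde and Hirvensalo \cite[Theorem~1.1]{GH} proved that the currents $Y_k^0$, $k\in\N$, suffice for $\eta\in L^3(B)$, by forward substitution in a Zernike basis. Hirvensalo \cite{Hir} recently extended this to $L^2$ perturbations on Lipschitz domains. Both results use every degree, and the recursion stops at the first one that is missing. Completeness of products of harmonic functions with one symmetric factor was proved by Vakulenko \cite{Vak} and Kokurin \cite{Kok}. For the planar problem see \cite{GHy,GHy2,Kin}.

For radial $\eta$ the data are moments of a function of one variable \cite{Hir2}, so the question reduces to M\"untz's theorem; compare Ramm's result on radial potentials \cite{Ramm}. Our main result is that the same condition is decisive without any symmetry of $\eta$.

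\begin{theorem}\label{thm:main}
For $K\subset\N$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\sum_{k\in K}1/k=\infty$.
\item The map $\eta\mapsto\{(F\eta)Y_k^0\}_{k\in K}$ is injective on $L^1(B)$.
\item The map $\eta\mapsto\{(F\eta)Y_k^m\}_{k\in K,\,|m|\le k}$ is injective on $C_c^\infty(B)$.
\end{enumerate}
\end{theorem}

In particular, $K$ may have density zero and may start at an arbitrarily high degree. Under (i), any $\eta\in L^2(B)$ is still reconstructed by forward substitution. List the polynomials $-\overline{\nabla u_f}\cdot\nabla u_g$, with $f=Y_k^0$, $k\in K$, and $g=Y_j^m$, as $w_1,w_2,\dots$, discarding those in the span of their predecessors. The numbers $\langle\eta,w_n\rangle$ are data. By (ii), the Gram--Schmidt process turns $\{w_n\}$ into an orthonormal basis $\{\psi_n\}$ of $L^2(B)$. With $Q_{n,i}=\langle\psi_i,w_n\rangle$ we get
\[
\eta=\sum_{n}c_n\psi_n,\qquad c_n=Q_{n,n}^{-1}\Bigl(\langle\eta,w_n\rangle-\sum_{i<n}Q_{n,i}c_i\Bigr).
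\]
This is an exact reconstruction; we make no claim about its stability.

It is natural to conjecture that $Y_k^0$ in (ii) can be replaced by any non-zero $f_k\in\mathcal H_k$. We prove this when $K=\N$ (Proposition~\ref{prop:all}) and when $f_k=\re(x_1+\I x_2)^k$ (Proposition~\ref{prop:sect}), with explicit formulas and in every dimension $d\ge3$. In general the conjecture is false.

\begin{theorem}\label{thm:counter}
There are positive integers $m_i$ with $m_{i+1}>2^im_i$, and a non-zero real $\eta\in C^1_c(B)$, such that
\[
(F\eta)\im Y_k^{m_i}=0\qquad\text{for all } i\in\N \text{ and } m_i\le k\le2^im_i.
\]
\end{theorem}

These degrees have upper density one, so they satisfy (i).

The usual proof of M\"untz's theorem does not give Theorem~\ref{thm:main}. The product of $Y_k^0$ and $Y_{k+\ell}^m$ contains the frequency $2k+\ell$ in $\theta$ as well as the frequency $\ell$, so the data do not come with a bounded analytic extension in $k$. We use instead a quadratic expression in which the fast oscillation cancels. It shows that $\nu$ currents with degrees in $[N,2N)$ improve the exponential decay rate of the moments of $\eta$ by $c\nu/N$. These gains are then added over dyadic $N$.

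\subsection{Article structure}
Section~\ref{sec:radial} shows that (i) is necessary. Section~\ref{sec:prelim} collects results on Legendre functions and on propagation of smallness. Theorems~\ref{thm:main} and~\ref{thm:counter} are proved in Sections~\ref{sec:main} and~\ref{sec:counter}. Appendix~\ref{sec:app} contains the explicit formulas.

\section{A simple radial example}\label{sec:radial}

Suppose $\sum_{k\in K}1/k<\infty$ and put $\lambda_k=2k+1$. We use a classical product, cf.~\cite{LK}. Let $\Phi_0$ be the two-sided Laplace transform of a non-zero function in $C_c^\infty(\R)$, and set
\[
\Phi(s)=\Phi_0(s)\prod_{k\in K}\Bigl(1-\frac{s^2}{\lambda_k^2}\Bigr)\Bigl(\frac{\sinh(2s/\lambda_k)}{2s/\lambda_k}\Bigr)^2 .
\]
Since $(1+x^2/4)\sin^2x\le x^2$, the $k$th factor is bounded by $1$ on the imaginary axis, and hence by $e^{4|\re s|/\lambda_k}$ on $\C$. By the Paley--Wiener theorem, $\Phi$ is the Laplace transform of a non-zero $a\in C_c^\infty(\R)$. Translate $a$ so that its support lies in $(0,\infty)$; this preserves the zeros $\lambda_k$. Then $\eta=a(-\log r)\in C_c^\infty(B)$ satisfies $\int_0^1\eta\,r^{2k}dr=0$ for $k\in K$.

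Let $f\in\mathcal H_k$ with $k\in K$, and $g\in\mathcal H_j$. If $j=k$, the radial integral in \eqref{eq:F} vanishes. If $j\ne k$ the angular integral vanishes, since the components of the gradients are harmonics of different degrees. Thus (iii) implies (i). Clearly (ii) implies (iii).

\section{Legendre functions and propagation of smallness}\label{sec:prelim}

Fix $m\in\N_0$. Constants $C,c>0$ may depend on $m$ and change from line to line.

\subsection{On Legendre functions}
Put $p_k(\theta)=P_k(\cos\theta)$ and $p_\ell^m(\theta)=\sin^m\theta\,P_\ell^{(m)}(\cos\theta)$. For $\ell\ge m$, let $e_\ell$ be $p_\ell^m$ normalised in $L^2((0,\pi),\sin\theta\,d\theta)$. Then $|e_\ell|\le\ell+1$ and $|e_\ell|\le C(\ell+1)^{m+1}\sin^m\theta$. The product $p_ke_j$ is a combination of the $e_\ell$ with $|j-k|\le\ell\le j+k$ and $\ell\equiv j+k\pmod 2$. With $\sigma_x=\Gamma(x+\frac12)/(\sqrt\pi\,\Gamma(x+1))$, so that $\sum_i\sigma_iw^i=(1-w)^{-1/2}$, we have
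\begin{align}
p_k(\theta)&=\sum_{i=0}^k\sigma_i\sigma_{k-i}e^{\I(k-2i)\theta},\label{eq:fourier}\\
\sqrt{\sin\theta}\,e_\ell(\theta)&=\sqrt{2/\pi}\cos\bigl((\ell+\tfrac12)\theta-\tfrac{(2m+1)\pi}{4}\bigr)+O\bigl((1+\ell\sin\theta)^{-1}\bigr);\label{eq:darboux}
\end{align}
see \cite[\S4.9, Theorems 7.32.2 and 8.21.13]{Sz}.

Following Stieltjes \cite[\S8.5]{Sz}, define for $\re j\ge m$
\[
b_j(\theta)=\frac{e^{\I(1-m)\theta}}{\sin^m\theta}\int_0^1t^{j-m}\bigl((1-t)(1-te^{2\I\theta})\bigr)^{m-1/2}dt,
\]
and write $a_j$ for the same function with $m=0$. Laplace's integral \cite[Eq.~18.10.4]{NIST} expresses $\sin^m\theta\,p_j^m$ as an integral of $w^{j-m}(1-2w\cos\theta+w^2)^{m-1/2}$ from $e^{-\I\theta}$ to $e^{\I\theta}$. Moving the path through the origin gives, for integers $j\ge m$ and $k\ge0$,
\begin{equation}\label{eq:stieltjes}
h_j:=\im(e^{\I j\theta}b_j)=C_m\frac{(j-m)!}{(j+m)!}\,p_j^m,\qquad p_k=\frac2\pi\im(e^{\I k\theta}a_k),
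\end{equation}
with $C_m>0$. The real part of $e^{\I k\theta}a_k$ is the Legendre function of the second kind. Hence $e^{\I k\theta}a_k$ solves
\begin{equation}\label{eq:ode}
u''+\cot\theta\,u'+k(k+1)u=0.
\end{equation}

For $\theta_0\in(0,\pi)$ let $\mathbb D'=\{\theta\in\C:|\theta-\theta_0|<\frac18\sin\theta_0\}$. On $\mathbb D'$ we have $|1-te^{2\I\theta}|\ge\frac12\sin\theta_0$, so $b_j(\theta)$ is analytic in both variables and
\begin{equation}\label{eq:bupper}
|b_j(\theta)|\le C(\sin\theta_0)^{-m-1/2}.
\end{equation}
Moreover, $(1-te^{2\I\theta})^{m-1/2}=(1-e^{2\I\theta})^{m-1/2}(1+O(y+y^{m+1}))$ with $y=(1-t)/\sin\theta_0$. Comparison with the beta integral gives
\begin{equation}\label{eq:bsize}
|b_j(\theta)|\asymp|j|^{-m-1/2}(\sin\theta_0)^{-1/2}\quad\text{on }\mathbb D',\qquad\text{if }|\arg j|\le\tfrac\pi4\text{ and }|j|\sin\theta_0\ge C.
\end{equation}
Both estimates apply to $a_j$ with $m=0$. A conjugate such as $\overline{b_j(\theta)}$ is always continued analytically from real values of the variables.

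\begin{lemma}\label{lem:cauchy}
Let $c_k$ and $s_k$ solve \eqref{eq:ode} with Cauchy data $(1,0)$ and $(0,1)$ at $\theta_0$. They are entire in $k$, and
\[
|c_k(\theta)|+|s_k(\theta)|\le\frac{Ce^{|\theta-\theta_0||\im k|}}{\sin\theta\sin\theta_0},\qquad 0<\theta<\pi.
\]
\end{lemma}
\begin{proof}
The energy $E=|u'|^2+(1+|k|^2)|u|^2$ of a solution satisfies $|E'|\le2(|\cot\theta|+1+|\im k|)E$. Apply Gr\"onwall's inequality.
\end{proof}

\begin{lemma}\label{lem:gaunt}
Let $\ell$ and $t$ be integers with $\lambda:=\ell+2t\ge\max(|\ell|,m)$. Then $\int_0^\pi p_kh_{k+\ell}e_\lambda\sin\theta\,d\theta$ extends from the integers to an analytic function on $\re k>t+m$, which is real for real $k$ and bounded by $C(1+|k|+\lambda)^C$.
\end{lemma}
\begin{proof}
Put $j=k+\ell$ and $I_n=\int_0^\pi p_kp_j^np_\lambda^n\sin\theta\,d\theta$. Adams' formula \cite[Eq.~18.18.22]{NIST} reads
\[
I_0=\frac{2\sigma_{\ell+t}\,\sigma_t\,\sigma_{k-t}}{(2k+2\ell+2t+1)\sigma_{k+\ell+t}}.
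\]
Write $[x]=x(x+1)$. Apply the self-adjoint operator $\partial_\theta^2+\cot\theta\,\partial_\theta$ to $p_j^np_\lambda^n$ and use the raising and lowering relations in $n$. This gives $2I_1=([j]+[\lambda]-[k])I_0$ and, for $n\ge1$, the standard recurrence
\[
I_{n+1}=([j]+[\lambda]-[k]-2n^2)I_n-([j]-[n-1])([\lambda]-[n-1])I_{n-1}.
\]
Thus $I_m/I_0$ is a fixed polynomial in $k,j,\lambda$. The claim follows from \eqref{eq:stieltjes}, since $|\sigma_x|\asymp(1+|x|)^{-1/2}$ for $\re x\ge0$.
\end{proof}

\begin{lemma}\label{lem:invert}
Let $n$ be a large integer, $k_1\le(n-m)/2$, and
\[
y_k=\sum_{i=0}^kx_i\int_0^\pi p_kh_{n-k}e_{n-2i}\sin\theta\,d\theta,\qquad0\le k\le k_1.
\]
Then $\max_i|x_i|\le e^{Cn^{2/3}}\max_k|y_k|$.
\end{lemma}
\begin{proof}
At the cost of a power of $n$, replace $h_{n-k}$ by $e_{n-k}$, and call the integrals $G_{k,i}$. By \eqref{eq:fourier}, \eqref{eq:darboux} and $\sum_i\sigma_i\sigma_{k-i}=1$,
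\[
G_{k,i}=\sigma_i\sigma_{k-i}+O\Bigl(\frac{\log n}{n-2i+1}\Bigr).
\]
Convolve $(y_k)$ with the Taylor coefficients of $(1-w)^{1/2}$, whose moduli sum to $2$. As $\sigma_i\ge cn^{-1/2}$, we obtain
\[
|\sigma_kx_k|\le2\max|y|+C\sum_{i\le k}\frac{\sqrt n\log n}{n-2i+1}|\sigma_ix_i|.
\]
As long as $n-2k\ge n^{3/5}$ the term $i=k$ can be absorbed, and the discrete Gr\"onwall inequality gives $|x_k|\le e^{C\sqrt n\log^2n}\max|y|$.

At most $n^{3/5}$ unknowns remain. Solving for each costs a factor $n^C$, because $|G_{k,i}|\le1$ and, by the three-term recurrence of the $e_\ell$,
\[
G_{k,k}=\sigma_k\prod_{l=n-2k+1}^{n-k}\Bigl(\frac{l^2-m^2}{l^2-1/4}\Bigr)^{1/2}\ge c\sigma_k.\qedhere
\]
\end{proof}

\subsection{On propagation of smallness}
From now on $N$ is a large integer and $\nu$ is an integer with $N^{3/4}\le\nu\le N$. A quantity is \emph{moderate} if it is $O(N^C)$, and \emph{negligible} if it is $O(e^{-c\nu})$, uniformly in all indices and variables. We write $f\lesssim g$ for $|f|\le N^Cg$. The loss in Lemma~\ref{lem:invert} preserves negligibility when $n=O(N)$. We use four classical facts.
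\begin{enumerate}[(a)]
\item If $f\in C^D(J)$ has $D$ zeros in an interval $J$, then $|f|\le(e|J|/D)^D\sup|f^{(D)}|$ on $J$. This is the remainder estimate of Lagrange interpolation.
\item For an interval $J$, $a>0$ and $D\in\N$, there is a smooth $0\le\chi\le1$, equal to $1$ on $J$ and supported within distance $a$ of $J$, with $|\chi^{(i)}|\le(CD/a)^i$ for $i\le D$ \cite[Theorem~1.4.2]{Hor}. By Cauchy's estimates, $(\chi f)^{(i)}\lesssim(CD/a)^i$ if $f$ is analytic and moderate within distance $a$ of the support.
\item If $f$ is entire of exponential type $\tau$ and $|f|\le S$ on $\R$, then $|f(w)|\le Se^{\tau|\im w|}$ on $\C$ and $|f^{(i)}|\le S\tau^i$ on $\R$ \cite[Theorems 6.2.4 and 11.1.2]{Boas}.
\item The two-constants theorem \cite[\S4.3]{Ran}: if $f$ is analytic, $|f|\le1$ on a domain, and $|f|\le\varepsilon$ on a segment in it, then $|f(s)|\le\varepsilon^{\varpi(s)}$, where $\varpi$ is the harmonic measure of the segment in the slit domain.
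\end{enumerate}

\begin{lemma}\label{lem:prop}
Fix a bounded domain $U\subset\C$, a compact $E\subset U$ and $\varepsilon>0$. Let $f$ be analytic and moderate on $NU$. If $f$ is negligible at all even, or all odd, integers of an interval $J\subset NE$ of length $\varepsilon N$, then $f$ is negligible on $NE$.
\end{lemma}
\begin{proof}
Shrink $J$ by a fixed factor, so that Cauchy's estimates give $|J|^Df^{(D)}/D!\lesssim2^{-D}$ on $J$ for all $D$. Interpolate $f$ at $D=\lfloor\varepsilon'\nu\rfloor$ equidistant nodes among the given integers, spanning at least a third of $J$. The Lebesgue constant is at most $2^D$, so for small $\varepsilon'$ the function $f$ is negligible between the extreme nodes. Now apply (d).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to prove that (i) implies (ii). We first work at a single scale $N$.

Let $U=\{s:|s|<L,\ \re s>\frac12\}$, where $L$ is chosen below. Let $M_\ell$, $m\le\ell\le LN$, be analytic and moderate on $NU$ and real on the real axis. For integers $k\ge0$ and $j\ge m$ with $k+j\in NU$, put
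\[
T(k,j)=\int_0^\pi M(k+j,\theta)\,p_k(\theta)h_j(\theta)\,d\theta,\qquad M(s,\theta)=\sin\theta\sum_\ell M_\ell(s)e_\ell(\theta).
\]
Note that $M\lesssim\sin^{m+1}\theta$. Assume that, for a set $K_N\subset[N,2N)$ of $\nu$ integers,
\begin{equation}\label{eq:hyp}
T(k,j)=0\qquad\text{whenever }k\in K_N\cup\{0\}.
\end{equation}

\begin{proposition}\label{prop:scale}
There is an integer $L$, depending only on $m$, such that under these assumptions the $M_\ell$ with $\ell\le N$ are negligible on $NE$ for every compact $E\subset U$.
\end{proposition}

\subsection{Filling in the missing currents}
The first step recovers the missing data when the measured degree is much higher than the applied one.

\begin{lemma}\label{lem:high}
There is $L_0$, depending only on $m$, such that $T(k,n_0-k)$ is negligible for all integers $0\le k\le2N$ and $L_0N\le n_0\le LN/2$.
\end{lemma}
\begin{proof}
We choose a small $\varepsilon$, then a large $A$, and then $L_0\ge1/\varepsilon$. Only moderate factors and the threshold for $N$ will depend on $L$. Put
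\[
R=\varepsilon n_0\ge N,\qquad\tau=\nu/R,\qquad\mathbb D=\{s:|s-n_0|<n_0/2\}.
\]
Take $\chi$ from (b) with $J=\{n_0\}$, $a=n_0/4$ and $D=\nu$. Since $T$ is real, Fourier inversion reduces the lemma to showing that
\[
\widehat T(k,\theta_0)=\sum_j\chi(k+j)T(k,j)e^{-\I j\theta_0}
\]
is negligible for $\theta_0\in(0,\pi)$. Fix $\theta_0$ and write $\vartheta=\theta-\theta_0$.

\emph{Step 1: Localisation.} For $\phi$ analytic and moderate on $\mathbb D$, and real $|k|\le n_0/10$, let
\[
\mu(k,\theta)=\sum_{j}(\chi\phi)(k+j)\,M(k+j,\theta)\,h_j(\theta)e^{-\I j\theta_0}.
\]
By \eqref{eq:hyp}, $\int_0^\pi\mu p_k\,d\theta=0$ for $k\in K_N\cup\{0\}$. For $\phi=1$ this integral is $\widehat T(k,\theta_0)$.

Split $\mu=\mu_+-\mu_-$ according to $2\I h_j=e^{\I j\theta}b_j-e^{-\I j\theta}\overline{b_j}$. Sum by parts $i'$ times in $j$ and use (b) and \eqref{eq:bupper}. This gives
\begin{equation}\label{eq:local}
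\bigl|\sin\tfrac{\theta\mp\theta_0}2\bigr|^{i'}\,\partial_k^i\mu_\pm\lesssim(C\nu/n_0)^{i+i'}\sin^{1/2}\theta,\qquad i+i'\le\nu.
\end{equation}
Both sines on the left have modulus at least $|\vartheta|/\pi$, and $\sin\frac{\theta+\theta_0}2\ge\frac12\sin\theta_0$.

In Steps 2--4 we assume $\sin\theta_0\ge A\tau$. Take $i=0$ and $i'=\nu$ in \eqref{eq:local}, with $\varepsilon$ small. For integers $|k|\le2R$ and any $u\lesssim1/\sin\theta$ we get
\begin{equation}\label{eq:trunc}
2\I\int_0^\pi\mu u\,d\theta=\sum_n(\chi\phi)(n)\int_{|\vartheta|\le\tau}M(n,\theta)e^{\I(n-k)\vartheta}b_{n-k}(\theta)u(\theta)\,d\theta+O(N^Ce^{-\nu}).
\end{equation}

\emph{Step 2: A quadratic expression.} Put
\[
\alpha(k)=\int_0^\pi\mu c_k\,d\theta,\qquad\beta(k)=\int_0^\pi\mu s_k\,d\theta,\qquad\Phi=\im(\alpha\overline\beta).
\]
By Lemma~\ref{lem:cauchy} and (c), the $i$th derivatives of $c_k$ and $s_k$ in $k$ are $\lesssim|\vartheta|^i/\sin\theta$. Leibniz' rule and \eqref{eq:local} therefore give $\Phi^{(\nu)}\lesssim(C\nu/n_0)^\nu$.

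The function $p_k$ is a non-trivial \emph{real} combination of $c_k$ and $s_k$. Hence $\alpha(k)$ and $\beta(k)$ are linearly dependent over $\R$ for $k\in K_N$, and $\Phi$ vanishes there. By (a), $\Phi\lesssim(C\varepsilon)^\nu\le e^{-2\nu}$ on $[-2R,2R]$ for small $\varepsilon\le1/20$. This fixes $\varepsilon$.

Let $u=c_k+\zeta s_k$ with $\zeta\in\C$ moderate. Since $|\alpha+\zeta\beta|^2-|\alpha+\overline\zeta\beta|^2=4\Phi\im\zeta$, it follows that
\begin{equation}\label{eq:moduli}
\Bigl|\int_0^\pi\mu u\,d\theta\Bigr|-\Bigl|\int_0^\pi\mu\overline u\,d\theta\Bigr|\lesssim e^{-\nu},\qquad-2R\le k\le2R.
\end{equation}

\emph{Step 3: Freezing the amplitudes.} For $k\in\C$ and $g$ bounded and analytic on $\mathbb D\times\mathbb D'$, put
\[
\G_k[g]=\sum_n\chi(n)\int_{|\vartheta|\le\tau}M(n,\theta)e^{\I(n-2k)\vartheta}g(n,\theta)\,d\theta.
\]
Let $\|\G_k\|$ be the norm of its restriction to $H^\infty(\mathbb D)$, that is, to functions independent of $\theta$. Then $\|\G_k\|\lesssim e^{2\tau|\im k|}$. Define
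\[
\omega(k)=\Bigl(\frac{\sin(k/R)}{k/R}\Bigr)^\nu,\qquad S=e^{-\nu/10}+\sup_{k\in\R}|\omega(k)|\,\|\G_k\|.
\]
The function $\omega$ has exponential type $\tau$. It satisfies $|\omega'/\omega|\le C\tau$ for complex $|k|\le3R$, and $|\omega|\le e^{-\nu/6}$ for real $|k|\ge R$.

For real $|k|\le2R$ and all $w\in\C$ we have $\|\G_{k+w}\|\le Se^{C\tau|w|}/\omega(k)$. If $|w|\le R$, this follows from (c) applied to $\omega(k)\G_k[\phi]$. If $|w|\ge R$, it follows from $\|\G_{k+w}\|\lesssim e^{2\tau|w|}\le e^{-\nu}e^{3\tau|w|}$. Cauchy's estimate on $|w|=i/\tau$ now gives $\|\partial_k^i\G_k\|\le(C\tau)^iS/\omega(k)$ for all $i$.

Expand $g$ in powers of $\vartheta$. The $i$th coefficient has norm at most $(8/\sin\theta_0)^i\|g\|_\infty$, and $\G_k[(-2\I\vartheta)^i\phi]=\partial_k^i\G_k[\phi]$. For large $A$ we conclude that
\begin{equation}\label{eq:freeze}
\bigl|\G_k[g]-\G_k[g(\cdot,\theta_0)]\bigr|\le\frac CA\,\frac{S}{\omega(k)}\,\|g\|_\infty,\qquad-2R\le k\le2R.
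\end{equation}

\emph{Step 4: Away from the axis.} We claim that $S\le2e^{-\nu/10}$ if $A$ is large. Suppose not. Then $|\omega(k_0)|\|\G_{k_0}\|\ge S/2$ for some real $k_0$, and necessarily $|k_0|\le R$. By (c), $|\omega(k)|\|\G_k\|$ has Lipschitz constant $3\tau S$ on $\R$. Since $1/\tau\ge A$, there is an integer $k$ with
\begin{equation}\label{eq:goodk}
\frac1{24\tau}\le|k|\le2R,\qquad\omega(k)\|\G_k\|\ge S/4.
\end{equation}

If $k>0$, let $u$ be the solution $e^{\I k\theta}a_k$ of \eqref{eq:ode}. If $k<0$, let $u$ be the conjugate of that solution for $-k-1$, which gives the same equation. Normalise by $u(\theta_0)=1$. Since $|k|\sin\theta_0\ge A/24$, \eqref{eq:bsize} shows that $u=e^{\I k\vartheta}v$, where $v$ is analytic and $|v|\le C$ on $\mathbb D'$. In particular, $u'(\theta_0)$ is moderate.

Let $\|\phi_0\|_{H^\infty(\mathbb D)}\le1$ and choose $\phi(s)=\phi_0(s)/b_{s-k}(\theta_0)$. By \eqref{eq:bsize}, $\phi$ is moderate and $g(s,\theta)=\phi(s)b_{s-k}(\theta)$ is bounded by $C$. Then \eqref{eq:trunc} and \eqref{eq:moduli} give $|\G_k[g\overline v]|\le|\G_0[gv]|+N^Ce^{-\nu}$. Both amplitudes equal $\phi_0$ at $\theta=\theta_0$, so \eqref{eq:freeze} yields
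\[
\omega(k)\|\G_k\|\le\|\G_0\|+CS/A+N^Ce^{-\nu}.
\]
Next use $\int_0^\pi\mu(0,\theta)\,d\theta=0$ with $\phi(s)=\phi_0(s)/b_s(\theta_0)$. By \eqref{eq:trunc} with $u=1$ and \eqref{eq:freeze},
\[
\|\G_0\|\le CS/A+N^Ce^{-\nu}.
\]
For large $A$ these inequalities contradict \eqref{eq:goodk}. This proves the claim and fixes $A$.

Now let $0\le k\le2N$. By \eqref{eq:stieltjes}, \eqref{eq:bupper} and \eqref{eq:trunc}, $\widehat T(k,\theta_0)=\G_0[g_1]+\G_k[g_2]+O(N^Ce^{-\nu})$ with moderate $g_1,g_2$. For large $L_0$ we have $1/\omega(k)\le e^{C\nu N/R}\le e^{\nu/20}$. Hence $\widehat T(k,\theta_0)\lesssim e^{-\nu/20}$ by \eqref{eq:freeze}.

\emph{Step 5: Near the axis.} Let $\sin\theta_0<A\tau$ and $\theta_0\le\pi/2$. The Mehler--Dirichlet integral \cite[Eq.~18.10.2]{NIST},
\[
p_k(\theta)=\frac{\sqrt2}\pi\int_0^\theta\frac{\cos((k+\frac12)t)}{\sqrt{\cos t-\cos\theta}}\,dt,
\]
extends $p_k$ to real $k$ with $|\partial_k^ip_k|\le2\theta^i/\sin\theta$. As $\theta\le|\vartheta|+2A\tau$, \eqref{eq:local} shows that the $\nu$th derivative of $\int_0^\pi\mu p_k\,d\theta$ is $\lesssim(CA\tau)^\nu$. This integral vanishes on $K_N$, so (a) gives $\widehat T(k,\theta_0)\lesssim(CAN/R)^\nu$ on $[0,2N]$. That is negligible for large $L_0$. For $\theta_0>\pi/2$ use $p_k(\pi-\theta)$, which equals $(-1)^kp_k(\theta)$ at integers.
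\end{proof}

\subsection{Descending in the angular degree}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Take $L_0\ge6$ to be an integer and $L=4L_0$. Let $\mathsf S(\xi)$ be the statement that the $M_\ell$ with $\xi N\le\ell\le(2L_0-1)N$ are negligible on $NE$ for every compact $E\subset U$.

By Lemmas~\ref{lem:high} and~\ref{lem:invert}, $M_{n-2i}(n)$ is negligible for $L_0N\le n\le2L_0N$ and $0\le i\le2N$. Lemma~\ref{lem:prop} then gives $\mathsf S(L_0)$. We show that $\mathsf S(\xi)$ implies $\mathsf S(\xi-\frac12)$ for $\frac12\le\xi\le L_0$. After $2L_0$ steps this gives $\mathsf S(0)$.

Only $k+j\le(\xi+5)N$ will occur, so the $M_\lambda$ with $\lambda>(2L_0-1)N$ do not contribute to $T(k,j)$. Split the rest of $M$ as $M'+M''$, where $M'$ contains the terms with $\lambda<\xi N$, and split $T=T'+T''$ accordingly. By $\mathsf S(\xi)$, both $M''/\sin^{m+1}\theta$ and $T''$ are negligible.

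Let $k\in[N,2N]$, $(\xi-\frac78)N\le\ell\le(\xi+\frac14)N$ and $n=2k+\ell$. By \eqref{eq:stieltjes},
\[
T(k,k+\ell)=X_\ell(k)+V_\ell(k)-W_n(k),
\]
where $X_\ell(k)=T'(k,k+\ell)$ and
\begin{align*}
V_\ell(k)&=\frac1\pi\int_0^\pi M''(2k+\ell,\theta)\re\bigl(e^{\I\ell\theta}\,\overline{a_k}\,b_{k+\ell}\bigr)d\theta,\\
W_n(k)&=\frac1\pi\int_0^\pi M''(n,\theta)\re\bigl(e^{\I n\theta}a_kb_{n-k}\bigr)d\theta.
\end{align*}
Lemma~\ref{lem:gaunt} applies with $t\le7N/16$. It extends $X_\ell$ to a moderate analytic function on $\{\re k>N/2,\ |k|<3N\}$. For fixed $\ell$ and fixed $n$ respectively, $V_\ell$ and $W_n$ extend analytically to distance $N/4$ from the values of $k$ considered. They are negligible there by \eqref{eq:bupper}. All three functions are real for real $k$.

Let $\delta\le1/16$ be the reciprocal of an integer. Some interval $J=[k_0,k_0+\delta N]\subset[N,2N]$ contains $D\ge\delta\nu$ points of $K_N$. Take $\chi$ from (b) with this $D$ and $a=N/8$, equal to $1$ on $2k_0+[(\xi-\frac12)N,(\xi+\frac18)N]$. For $k\in J$ put
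\[
\Psi(k)=\sum_\ell\chi(2k+\ell)\bigl(X_\ell(k)+V_\ell(k)\bigr)^2-\sum_n\chi(n)W_n(k)^2 .
\]
Only indices in the range above occur. By \eqref{eq:hyp}, $\Psi$ vanishes on $K_N\cap J$. By (b), $\Psi^{(D)}\lesssim(CD/N)^D$ with $C$ independent of $\delta$. Thus (a) gives $\Psi\lesssim(C\delta)^D$, which is negligible for a small fixed $\delta$.

The second sum in $\Psi$ is negligible, and the first has non-negative terms. Hence $X_\ell$ is negligible on $J$ for $(\xi-\frac12)N\le\ell\le\xi N$. By Lemma~\ref{lem:prop} it is negligible on $[N,2N]$.

Finally, let $(\xi+2)N\le n\le(\xi+3)N$ and $\ell=n-2k\ge\max(m,(\xi-\frac12)N)$ with $k\ge0$. If $\ell\ge\xi N$, then $T'(k,n-k)=0$. Otherwise $k\in[N,2N]$ and $T'(k,n-k)=X_\ell(k)$. In both cases $T(k,n-k)$ is negligible. By Lemma~\ref{lem:invert} so are the numbers $M_\ell(n)$, and Lemma~\ref{lem:prop} gives $\mathsf S(\xi-\frac12)$.
\end{proof}

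\subsection{Summing over the scales}
Assume (i), and let $\eta\in L^1(B)$ satisfy $(F\eta)Y_k^0=0$ for $k\in K$. The currents are real, so we may take $\eta$ real, with $\|\eta\|_{L^1}\le1$. Fix $m$ and let $y(\varphi)$ be $\cos m\varphi$ or $\sin m\varphi$. The moments
\[
\widehat\eta_\ell(s)=\frac1{\ell+1}\int_B\eta\,r^se_\ell(\theta)y(\varphi)\,dx,\qquad\ell\ge m,
\]
are analytic and bounded by $1$ on $\re s>0$. Suppose that they do not all vanish identically. Then for large $N$ there is a largest $\kappa(N)\ge0$ such that
\[
|\widehat\eta_\ell(s)|\le e^{-\kappa(N)\re s}\qquad\text{for }\ell\le N,\ |s|\le N,\ \re s>0,
\]
and $\kappa(N)$ is non-increasing in $N$.

Suppose $K_N=K\cap[N,2N)$ has $\nu\ge N^{3/4}$ elements. Put $\kappa=\kappa(LN)$ and
\[
M_\ell(s)=e^{\kappa(s-2)}\int_B\eta\,\Delta(r^se_\ell y)\,dx=(\ell+1)(s-\ell)(s+\ell+1)e^{\kappa(s-2)}\widehat\eta_\ell(s-2).
\]
These functions are moderate on $NU$ for $\ell\le LN$. Since $r^kp_k$ and $r^jh_jy$ are harmonic,
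\[
T(k,j)=2e^{\kappa(k+j-2)}\int_B\eta\,\nabla(r^kp_k)\cdot\nabla(r^jh_jy)\,dx.
\]
This vanishes for $k\in K$ by assumption, and trivially for $k=0$. Proposition~\ref{prop:scale} therefore shows that $|e^{\kappa s}\widehat\eta_\ell(s)|\le e^{-c\nu}$ on $[2N,3N]$, for $\ell\le N$ and large $N$.

The same function is bounded by $1$ on the half-disc $\{|s|<LN,\ \re s>0\}$. By scaling and Hopf's lemma, the harmonic measure of $[2N,3N]$ there is at least $c\re s/N$ for $|s|\le N$. Thus (d) gives
\[
\kappa(N)\ge\kappa(LN)+c\nu/N,
\]
with $c$ independent of $N$.

Let $\nu_i=\#(K\cap[2^i,2^{i+1}))$ and choose $a\in\N$ with $2^a\ge L$. The series $\sum_i(\kappa(2^i)-\kappa(2^{i+a}))$, taken over large $i$, telescopes and is finite. Hence the sum of $\nu_i2^{-i}$ over those $i$ with $\nu_i\ge2^{3i/4}$ is finite. The other $i$ contribute at most $\sum_i2^{-i/4}$. This contradicts (i).

So all $\widehat\eta_\ell$ vanish, for every $m$ and $y$. Then $\eta$ annihilates all polynomials, and $\eta=0$.\qed

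\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

The currents $\im Y_k^m$, $k\ge m$, all vanish on the planes $\sin m\varphi=0$. We repeatedly concentrate $\Delta\eta$ near such planes without disturbing the earlier measurements. In this section $m,N,L$ are free parameters.

Write $z=x_1+\I x_2=\rho e^{\I\varphi}$, and $B_t$ for the centred ball of radius $t$. A function is \emph{admissible} if it is real and is a trigonometric polynomial in $\varphi$ of bounded degree. Let $\cZ_N$ be the space of polynomials with $\Delta^{N+1}P=0$. It is spanned by the $r^{\ell+2j}Y_\ell^\mu$ with $j\le N$. Recall that $\Delta^{N+1}$ annihilates the product of a harmonic function and a polynomial of degree at most $N$.

The first lemma is a factorisation of a type known in conformal geometry, cf.~\cite{CM}.

\begin{lemma}\label{lem:factor}
Let $X=(\rho\partial_\rho-N)^2+\rho^2\partial_3^2$ and $\Pi_\mu(t)=\prod_{j=0}^N\bigl(t-(\mu+N-2j)^2\bigr)$. On functions of the form $e^{\I\mu\varphi}f(\rho,x_3)$ we have $\rho^{2N+2}\Delta^{N+1}=\Pi_\mu(X)$.
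\end{lemma}
\begin{proof}
Both sides are polynomial in $\mu$ and $\partial_3$. So we may take $\mu\in\R\setminus\mathbb Z$ and replace $\partial_3$ by $\I\xi$ with $\xi>0$. This gives two ordinary differential operators of order $2N+2$ with the same leading coefficient.

Both annihilate the $2N+2$ linearly independent functions $\rho^NI_{\pm(\mu+N-2j)}(\xi\rho)$, $0\le j\le N$. For $\Pi_\mu(X)$ this is the modified Bessel equation. For $\Delta^{N+1}$, note that after multiplication by $e^{\I\mu\varphi+\I\xi x_3}$ each is locally $z^j\overline z^{N-j}$ times a harmonic function. Hence the operators coincide.
\end{proof}

\begin{lemma}\label{lem:comb}
Let $\eta\in C_c^\infty(B_t)$ be admissible and $N,L\in\N$. For large $m$ there are admissible $v_m\in C_c^1(B_t)$, with $v_m\to\eta$ in $C^1$, such that
\begin{enumerate}[\rm(1)]
\item $\int v_m\Delta P\,dx=\int\eta\,\Delta P\,dx$ for $P\in\cZ_N$;
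\item $\int v_m\Delta P\,dx=0$ for polynomials $P$ of degree at most $2Lm$ that are divisible by $\im z^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q=\Delta\eta$ have degree at most $b$ in $\varphi$. Define the polynomials
\[
\Pi=\prod_{|\mu|\le b}\Pi_\mu,\qquad E_m=\prod_{0<|l|\le L}\ \prod_{|\mu|\le b}\frac{\Pi_{\mu+2ml}}{\Pi_{\mu+2ml}(0)}.
\]
The degree of $E_m$ is fixed, and $E_m\to1$ coefficientwise. For large $m$ it therefore has an inverse $G_m$ modulo $\Pi$, of degree less than $\deg\Pi$, and $G_m\to1$. Put $S_m=E_mG_m$ and
\[
q_m=g_m\sum_{|l|\le L}e^{2\I ml\varphi},\qquad g_m=S_m(X^*)q,
\]
where $X^*=(\rho\partial_\rho+N+2)^2+\rho^2\partial_3^2$ is the transpose of $X$. Then $g_m\to q$ uniformly, so $q_m\to q$ weakly$^*$ in $L^\infty$.

Let $P\in\cZ_N$ have the single frequency $\mu$ in $\varphi$. Integration by parts in $\rho$ and $x_3$ gives
\[
\int q_mP\,dx=\sum_{|l|\le L}\int e^{2\I ml\varphi}\,q\,S_m(X)P\,dx.
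\]
The $l$th term vanishes unless $|\mu+2ml|\le b$. In that case Lemma~\ref{lem:factor} gives $S_m(X)P=P$ if $l=0$, and $S_m(X)P=0$ otherwise. Hence $\int q_mP\,dx=\int qP\,dx$ for all $P\in\cZ_N$.

In particular $q_m$ annihilates harmonic polynomials. So the decaying solution of $\Delta v_m=q_m$ vanishes outside any centred ball containing the support of $\eta$. It is admissible and satisfies (1). The $v_m$ are bounded in $C^{1,1/2}$ and converge to $\eta$ pointwise, hence in $C^1$.

Finally, let $P=\im(z^m)P_1$ be as in (2). Then $q_mP=\rho^m\sin((2L+1)m\varphi)\,g_mP_1$. For $m>b$ the degree of $g_mP_1$ in $\varphi$ is less than $(2L+1)m$, so the integral vanishes.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $0<t<t'<1$. There is $C_0\in\N$ with the following property. If $v\in C_c^1(B_t)$ is admissible, $N\in\N$ and $n\ge C_0N$, then there is an admissible $\tilde v\in C_c^\infty(B_{t'})$ with $\|\tilde v-v\|_{C^1}\le2^{-N}\|v\|_{C^1}$ such that, for homogeneous $P\in\cZ_N$,
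\[
\int\tilde vP\,dx=\begin{cases}\int vP\,dx,&\deg P\le n,\\0,&\deg P>n.\end{cases}
\]
\end{lemma}
\begin{proof}
Fix $t_1\in(t,t')$ and a non-zero $\chi\ge0$ in $C_c^\infty(t_1,t')$. Let $\pi_0,\dots,\pi_N$ be the even polynomials of degree at most $2N$ with $\int\chi\pi_jr^{2i}dr=\delta_{ij}$ for $0\le i\le N$. The coefficients of a polynomial of degree $2N$ are bounded by $C^N$ times its $L^2(\chi\,dr)$ norm, and $\int\chi\pi_j^2\,dr$ is itself a coefficient of $\pi_j$. Thus $\|\chi\pi_j\|_{C^1}\le C^N$. Put
\[
w=\sum_{\substack{j\le N,\ \ell+2j>n\\|\mu|\le\ell}}\Bigl(\int v\,r^{\ell+2j}\overline{Y_\ell^\mu}\,dx\Bigr)r^{-\ell-2}(\chi\pi_j)(r)\,Y_\ell^\mu.
\]
For large $C_0$,
\[
\|w\|_{C^1}\le C^N\|v\|_{C^1}\sum_{\ell>n-2N}(\ell+1)^C(t/t_1)^\ell\le2^{-N-1}\|v\|_{C^1}.
\]
The function $v-w$ is admissible and has the required moments. Convolve it with a sufficiently concentrated dilate of the radial kernel $(\chi\pi_0)(r)/(4\pi r^2)$. This convolution fixes each element of $\cZ_N$, so it preserves these moments.
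\end{proof}

We now construct the perturbation. Let $t_i=\frac34-2^{-i-1}$, $m_0=1$ and $n_i=2^im_i$. Let $\mathcal V_i\subset\cZ_{n_i}$ be the set of products $r^k\im(Y_k^{m_l})\,h$ with $1\le l\le i$, $m_l\le k\le n_l$ and $h$ a homogeneous harmonic polynomial. Start from a real radial $\eta_0\in C_c^\infty(B_{t_0})$ with $\|\eta_0\|_{C^1}=2$.

Suppose that $\eta_{i-1}\in C_c^\infty(B_{t_{i-1}})$ is admissible and annihilates $\Delta\mathcal V_{i-1}$. Take $C_0$ from Lemma~\ref{lem:clean} for $(t_{i-1},t_i)$, and put $L=2^iC_0$. Apply Lemma~\ref{lem:comb} to $\eta_{i-1}$ with $N=n_{i-1}$. Then apply Lemma~\ref{lem:clean} to $v_m$ with $N=2^im$ and $n=2Lm-2$. For large $m=m_i>n_{i-1}$, the result $\eta_i$ satisfies $\|\eta_i-\eta_{i-1}\|_{C^1}\le2^{-i}$.

Let $P\in\mathcal V_i$. If $\deg P>2Lm$, then $\int\eta_i\Delta P\,dx=0$ by Lemma~\ref{lem:clean}. Otherwise this integral equals $\int v_m\Delta P\,dx$. It vanishes by (1) if $P\in\mathcal V_{i-1}$, and by (2) in the remaining case, since $\im z^m$ divides $r^k\im Y_k^m$. This completes the induction.

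The limit $\eta\in C_c^1(B)$ satisfies $\|\eta-\eta_0\|_{C^1}\le1$, so it is non-zero. It annihilates every $\Delta\mathcal V_i$. Since $\Delta(ph)=2\nabla p\cdot\nabla h$ for harmonic $p$ and $h$, the theorem follows.\qed

\appendix
\section{Explicit formulas in any dimension}\label{sec:app}

Here $B$ is the unit ball of $\R^d$, $d\ge3$, and $\mathcal A_\ell$ is the space of homogeneous harmonic polynomials of degree $\ell$. We reconstruct all polynomial moments of $\eta\in L^1(B)$, and in particular its Zernike coefficients. The first result extends the triangular structure found in \cite{GH}.

\begin{proposition}\label{prop:all}
Choose any non-zero $f_k\in\mathcal H_k$ for each $k\in\N$. For $k\ge0$ and $H\in\mathcal A_\ell$, the moment $\int_B\eta\,r^{2k}H\,dx$ is obtained from $(F\eta)f_1,\dots,(F\eta)f_{k+1}$ by the finite recursion \eqref{eq:rec}.
\end{proposition}
\begin{proof}
Let $p=u_{f_{k+1}}\in\mathcal A_{k+1}$. We first show that $p(\partial)\colon\mathcal A_{\ell+k+1}\to\mathcal A_\ell$ is onto. The pairing $(a,h)\mapsto a(\partial)h$ is non-degenerate on each $\mathcal A_\ell$. If $a\in\mathcal A_\ell$ annihilates the range, then $ap$ annihilates $\mathcal A_{\ell+k+1}$, so $r^2$ divides $ap$. But $r^2$ is irreducible for $d\ge3$ and divides no non-zero harmonic polynomial. Hence $a=0$.

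Choose $h$ with $p(\partial)h=2^k(\ell+\frac d2)_kH/(k+1)$, where $(x)_k$ is the rising factorial. Then
\[
\Delta^k(\nabla p\cdot\nabla h)=2^k(k+1)!\,p(\partial)h=\Delta^k(r^{2k}H).
\]
So $W=\nabla p\cdot\nabla h-r^{2k}H$ is a sum of terms $r^{2q}H'$ with $q<k$ and $H'$ harmonic. With $u_g=\overline h$,
\begin{equation}\label{eq:rec}
\int_B\eta\,r^{2k}H\,dx=-\langle(F\eta)f_{k+1},g\rangle-\int_B\eta W\,dx.\qedhere
\end{equation}
\end{proof}

For the next family a single number per current is enough. The proof reduces to planar moments, where the Blaschke condition applies as it does for Toeplitz operators on the Bergman space, cf.~\cite{Le}. Write $x=(z,y)\in\C\times\R^{d-2}$.

\begin{proposition}\label{prop:sect}
Let $\sum_{k\in K}1/k=\infty$ and $f_k=\re z^k$. There are spherical harmonics $g_k$ such that every $\eta\in L^1(B)$ is reconstructed from the scalars $\langle(F\eta)f_k,g_k\rangle$, $k\in K$.
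\end{proposition}
\begin{proof}
Partition $K\setminus\{1\}$ into sets $K_{n,\alpha}^\pm$, with $n\in\N_0$ and $\alpha\in\N_0^{d-2}$, each having a divergent sum of reciprocals. For $k\in K^+_{n,\alpha}$ define $g_k$ by $u_{g_k}=\overline h$, with the harmonic polynomial
\[
h=z^{k+n}\sum_{i\ge0}\frac{(-1)^i|z|^{2i}\Delta_y^iy^\alpha}{4^i\,i!\,(k+n)_{i+1}}.
\]
Then
\[
\nabla u_{f_k}\cdot\nabla h=\overline z^{k-1}\partial_zh+z^{k-1}\partial_{\bar z}h=|z|^{2k-2}z^ny^\alpha+W,
\]
where $W$ has degree less than $|\alpha|$ in $y$, and $W=0$ if $\alpha=0$.

By induction on $|\alpha|$, the integral $\int_B\eta W\,dx$ is known. Thus $\Phi(t)=\int_B\eta|z|^{2t}z^ny^\alpha dx$ is known at the points $t_1<t_2<\cdots$ of $K^+_{n,\alpha}-1$. Let $b_J(s)=\prod_{j\le J}(s-t_j)/(s+t_j)$, and let $t>0$ differ from all $t_j$. Integrate $2t\Phi(s)/((s^2-t^2)b_J(s))$ over the imaginary axis. The residue theorem gives
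\[
\Bigl|\Phi(t)-\sum_{j\le J}\frac{2t\,b_J(t)}{(t^2-t_j^2)\,b_J'(t_j)}\Phi(t_j)\Bigr|\le|b_J(t)|\,\|\eta\|_{L^1}.
\]
The right side tends to zero since $\sum_j1/t_j=\infty$. This gives $\Phi(t)$ for $t>0$, and $\Phi(0)$ by continuity. For $k\in K^-_{n,\alpha}$ take $u_{g_k}=h$ instead, which gives the moments with $\overline z^n$ in place of $z^n$. Together these are all moments with the factor $y^\alpha$, which closes the induction.
\end{proof}

\end{document}
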